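\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Wirr}{W_{\rm irr}}
\newcommand{\gs}{g^{\sharp}}
\newcommand{\fs}{f^{\sharp}}

\begin{document}

\title{Minimax performance of near-optimal protocols in weakly driven processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The protocol that minimizes the irreversible work of a weakly driven process is usually singular, and computing it requires the whole relaxation function. I determine how well one can do with a single protocol chosen without knowing the system. For overdamped dynamics with detailed balance, I solve this problem exactly. One explicit monotonic protocol of bounded speed dissipates at most $\kappa$ times the minimum, where $1.080<\kappa<1.084$, for every system and every switching time $\tau$. This holds even against singular protocols and against full control of the potential. Every other protocol has a larger worst case, even if the relaxation time is known. For underdamped Langevin dynamics with damping rate $\gamma$, in any smooth potential and any dimension, the best possible factor lies between $3/4+2/(\gamma\tau)$ and $2/\sqrt3+2/(\gamma\tau)$, and it tends to $\kappa$ as $\gamma\tau\to\infty$. By contrast, the linear protocol with jumps, previously proposed as the best non-singular choice, has an unbounded worst case.
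\end{abstract}

\maketitle

\section{Introduction}

Driving a small system in finite time costs irreversible work, and finding the cheapest protocol is a central problem of stochastic thermodynamics~\cite{deffner,blaber}. The known optima have jumps for overdamped particles~\cite{schmiedl} and Dirac deltas for underdamped ones~\cite{gomez}. Similar features appear for weak driving of general systems~\cite{bonanca,naze24}.

Such optima are hard to use for two reasons. They are singular, and they depend on dynamical information that is rarely available. One would like a regular protocol that needs little information and is guaranteed to be almost as good.

In Ref.~\cite{source}, Naz\'e proposes the protocol
\be
g_{-1}(t)=\frac{t+\tau_R}{\tau+2\tau_R},\qquad 0<t<\tau,
\label{eq:gm1}
\ee
where $\tau_R$ is the relaxation time. He argues that it is optimal among non-singular protocols and compares it with test protocols on six examples. A later work singles out the ramp $t/\tau$ by constraining the mean-square driving speed~\cite{naze26}. Neither work bounds the distance to the true optimum over a class of systems.

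The comparisons with the optimum that I know of concern individual models. For the overdamped moving trap, the ramp costs at most about $1.14$ times the minimum~\cite{schmiedl}. The same number governs the efficiency of the sample mean for a first-order autoregression~\cite{chipman}. The ratio for the underdamped moving trap is computed in Ref.~\cite{gomez}, and linear-response protocols are tested numerically in Ref.~\cite{kamizaki}. Two related questions have been studied recently: the near-optimality of conservative forces~\cite{meer}, and the cost of restricted control in slow driving~\cite{sawchuk}.

Here I ask for the protocol with the smallest worst-case ratio to the optimum. I find this protocol and its ratio exactly for overdamped dynamics. With inertia, I find the ratio up to an additive error below $0.41$ at every damping rate, with sharp asymptotics for both weak and strong damping. I then show that the optimality claimed for Eq.~\eqref{eq:gm1} does not hold in general, and I revisit the six examples and the conjecture of Ref.~\cite{source}.

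\section{Preliminaries}

A classical system starts in equilibrium with a bath at inverse temperature $\beta$. A parameter of its Hamiltonian $\mathcal H$ varies as $\lambda_0+g(t)\delta\lambda$, with $g=0$ before time $0$ and $g=1$ after time $\tau$. To second order in $\delta\lambda$, the irreversible work is~\cite{bonanca,source}
\be
\Wirr[g]=\frac{\delta\lambda^2}{2}\iint\Psi_0(t-t')\dot g(t)\dot g(t')\,dt\,dt'
=\frac{\delta\lambda^2}{2}\int\big|\widehat{\dot g}(\omega)\big|^2\sigma(d\omega).
\label{eq:work}
\ee
The relaxation function $\Psi_0(t)=\int e^{i\omega t}\sigma(d\omega)$ is continuous, even and positive definite. Its relaxation time is $\tau_R=\int_0^\infty\Psi_0\,dt/\Psi_0(0)$. The same functional occurs in optimal trade execution~\cite{gatheral}.

A \emph{protocol} is any $g$ such that $\dot g$ is a distribution supported in $[0,\tau]$ with total mass one. Jumps, deltas and their derivatives are thus allowed, and the last form of Eq.~\eqref{eq:work} defines their work. Let $\Wirr^*$ be the infimum over all protocols. If $\dot g$ is a finite measure, it is a weak limit of smooth densities on $(0,\tau)$ with mass one and bounded total variation. Since $\Psi_0$ is continuous, the works converge as well. Jumps can therefore be smoothed at arbitrarily small cost.

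\emph{Systems.} Let $e^{-tG}$ be the Markov semigroup at $\lambda_0$. It acts by contractions on real observables, with the equilibrium inner product $\langle a,b\rangle=\beta\langle ab\rangle_0$ and norm $|a|$. Let $J$ be time reversal, and let $A=\partial_\lambda\mathcal H-\langle\partial_\lambda\mathcal H\rangle_0$ be even under $J$. Then $\Psi_0(t)=\langle A,e^{-|t|G}A\rangle$. I say that the system has \emph{damping rate at least $\gamma$} if $G$ has a $J$-invariant core on which
\be
\langle Ja,GJb\rangle=\langle Ga,b\rangle,\qquad
\langle w,Gw\rangle\ge\gamma|w|^2\quad\text{whenever } Jw=-w .
\label{eq:class}
\ee
The first condition is detailed balance. There are two main cases.

\begin{itemize}
\item \emph{Overdamped systems} are those with $J=1$. They include overdamped Langevin dynamics and jump processes with detailed balance. The second condition is empty, so it holds for every $\gamma$.
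\item \emph{Underdamped Langevin systems} with unit masses have
\[
-G=v\cdot\nabla_X-\nabla U\cdot\nabla_v+\gamma(\beta^{-1}\Delta_v-v\cdot\nabla_v),
\]
and $J$ reverses $v$. For any smooth $U$ with $e^{-\beta U}$ integrable, in any dimension, the smooth compactly supported functions form a core (Ref.~\cite{helffer}, Sec.~5.2). An odd $w$ has zero velocity average, so the Gaussian Poincar\'e inequality gives $\langle w,Gw\rangle=\gamma\beta^{-1}|\nabla_vw|^2\ge\gamma|w|^2$.
\end{itemize}
No spectral gap or convexity is assumed.

\emph{Full control.} I also allow the comparison to use any number of control parameters. Perturb the Hamiltonian by $\delta\lambda\,V_t$, where $V_t$ is any continuously differentiable path of even observables from $V_0=0$ to $V_\tau=A$. Linear response then gives
\be
\Wirr[V]=\frac{\delta\lambda^2}{2}\iint\langle\dot V_t,e^{-|t-t'|G}\dot V_{t'}\rangle\,dt\,dt' .
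\ee
Let $\Wirr^{\rm full}$ be the infimum over these paths, and put $\Wirr^{\min}=\min\{\Wirr^*,\Wirr^{\rm full}\}$.

\emph{Performance.} The \emph{worst-case ratio} of $g$ on a class of systems is the least $R$ such that $\Wirr[g]\le R\,\Wirr^*$ throughout the class. Let $\mathcal R(\gamma\tau)$ be its infimum over $g$ for the class of all systems with damping rate at least $\gamma$.

\emph{Reduced units.} In the proofs I use the time $s=2t/\tau-1\in[-1,1]$ and measure rates in units of $2/\tau$. The damping rate becomes $\Gamma=\gamma\tau/2$. I write $f=dg/ds$ and $F=dV/ds$, so that $\int f=1$ and $\int F=A$. The work in units of $\delta\lambda^2/2$ is denoted by $E[f]$ or $E[F]$. For a single exponential, define
\be
E_x[f]=\iint e^{-x|s-s'|}f(s)f(s')\,ds\,ds',\qquad R_f(x)=(1+x)E_x[f].
\ee
The minimum of $E_x$ is $1/(1+x)$, attained by Eq.~\eqref{eq:gm1}~\cite{schmiedl}. Hence $R_f(x)$ is the ratio to the optimum for an overdamped moving trap with rate $x$. By monotone convergence,
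\be
xE_x[f]=\frac1\pi\int\frac{x^2\,|\hat f(\omega)|^2}{x^2+\omega^2}\,d\omega\ \nearrow\ 2\int f^2ds=:R_f(\infty)\qquad(x\to\infty),
\label{eq:mono}
\ee
where the limit is infinite unless $f$ is square integrable.

\section{Near-optimal protocol}

For $0<x<k$, define
\be
\rho(x,k)=1+\frac{x(k^2-x^2)}{(k^2+x)\,[x^2+(1+x)q]},\qquad
q=\frac{k^2}{k\coth k-1},\qquad
b=\frac{k^2-x^2}{x(x\cosh k+k\sinh k)} .
\label{eq:rho}
\ee
It is shown below that $\rho$ has a unique maximizer $(x_0,k_0)$, and that
\be
\kappa:=\max\rho\quad\text{satisfies}\quad \frac{27}{25}<\kappa<\frac{13}{12}.
\ee
With $b_0=b(x_0,k_0)$, the near-optimal protocol is
\be
\gs(t)=\frac12+\frac{k_0s+b_0\sinh k_0s}{2(k_0+b_0\sinh k_0)},\qquad s=\frac{2t}{\tau}-1 .
\label{eq:gs}
\ee
For orientation, evaluating $\rho$ at a few points gives $x_0\approx0.95$, $k_0\approx2.8$, $b_0\approx0.23$ and $\kappa\approx1.081$. These approximate values are not used in any proof.

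\begin{theorem}[Overdamped systems]\label{th:od}
Fix any $\tau>0$.

(a) Every overdamped system satisfies $\Wirr[\gs]\le\kappa\,\Wirr^{\min}$.

(b) For every protocol $g\ne\gs$, singular or not, some overdamped system has $\Wirr[g]>\kappa\,\Wirr^*$. The system can be taken to be a single moving trap. Alternatively, it can be taken to have any prescribed positive values of $\Psi_0(0)$ and $\tau_R$.

(c) The supremum of $\Wirr^*/\Wirr^{\rm full}$ over overdamped systems is exactly $\kappa$.
\end{theorem}

\begin{theorem}[Systems with inertia]\label{th:ud}
Fix $\gamma,\tau>0$.

(a) Every system with damping rate at least $\gamma$ satisfies
\[
\Wirr[t/\tau]\le\Big(\frac2{\sqrt3}+\frac2{\gamma\tau}\Big)\Wirr^{\min}.
\]

(b) Every protocol has worst-case ratio at least $3/4+2/(\gamma\tau)$, already among underdamped moving harmonic traps with damping rate $\gamma$.

(c) There is a numerical constant $C$ such that, if $\gamma\tau\ge2$, every system with damping rate at least $\gamma$ satisfies $\Wirr[\gs]\le(\kappa+C/\sqrt{\gamma\tau})\,\Wirr^{\min}$.
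\end{theorem}

Together, the theorems give
\be
\max\Big\{\kappa,\ \frac34+\frac2{\gamma\tau}\Big\}\le\mathcal R(\gamma\tau)\le\frac2{\sqrt3}+\frac2{\gamma\tau},
\qquad \lim_{\gamma\tau\to\infty}\mathcal R(\gamma\tau)=\kappa .
\ee
The ramp is therefore asymptotically minimax for weak damping, and $\gs$ is so for strong damping.

\subsection{Two bounds on the work}

Theorems~\ref{th:od}(a), \ref{th:ud}(a) and \ref{th:ud}(c) all assert that $E[f]\le R\,E[\text{competitor}]$ for a fixed bounded $f$. Two reductions simplify this.

First, it suffices to treat continuous competitors $F$. Convolving a singular protocol with a smooth probability density of small support does not increase Eq.~\eqref{eq:work}. It produces a smooth protocol of duration $\tau+\epsilon$. One applies the inequality at that duration and lets $\epsilon\to0$, using the continuity of $E[f]$ and $R$ in $\tau$.

Second, it suffices to treat matrices. Choose increasing finite-dimensional $J$-invariant subspaces of the core whose union is again a core, with orthogonal projections $\Pi_n$. The compressions $\Pi_nG\Pi_n$ are accretive, satisfy Eq.~\eqref{eq:class} on these subspaces, and converge to $G$ on their union. By the Trotter--Kato theorem~\cite{engel}, their semigroups converge strongly to $e^{-tG}$, uniformly on bounded time intervals. The works computed with $\Pi_nA$ and $\Pi_nF$ thus converge to $E[f]$ and $E[F]$, and the inequality passes to the limit.

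In finite dimension, split the observables into even and odd parts. Equation~\eqref{eq:class} then says
\be
G=D+T,\qquad D=\begin{pmatrix}D_e&0\\0&D_o\end{pmatrix},\qquad
T=\begin{pmatrix}0&B^{\mathsf T}\\-B&0\end{pmatrix},
\ee
with symmetric $D_e\ge0$ and $D_o\ge\Gamma$. On the even part, define
\be
K=D_e+B^{\mathsf T}D_o^{-1}B\ge0 .
\ee
For overdamped systems $K=G$. I write $|a|_M^2=\langle a,Ma\rangle$, and all integrals run over $[-1,1]$. If $h$ solves $\dot h=-Gh+F$ with $h(-1)=0$, then
\be
E[F]=2\int\langle F,h\rangle=|h(1)|^2+2\int|h|_D^2 .
\label{eq:energy}
\ee

The first lemma is a linearized relative of the optimal-transport bounds on dissipation~\cite{aurell,dechant}.

\begin{lemma}\label{lem:low}
If $F$ is even and $\int F=A$, then $E[F]\ge E_{\rm lb}:=\langle A,(1+K)^{-1}A\rangle$.
\end{lemma}

\emph{Proof.} Write $h=(u,w)$. Integrating the even component of the equation for $h$ gives $A=u(1)+\int(D_eu+B^{\mathsf T}w)$. For any even $\phi$, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:energy} give
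\[
\langle\phi,A\rangle\le|\phi|\,|h(1)|+|\phi|_K\int|h|_D\le\big(|\phi|^2+|\phi|_K^2\big)^{1/2}E[F]^{1/2}.
\]
Take $\phi=(1+K)^{-1}A$. \hfill$\square$

The second lemma bounds the work from above in terms of the same matrix $K$. It is a space-time version of the variational principles for non-reversible processes~\cite{landim,huang}.

\begin{lemma}\label{lem:up}
Let $y(s)$ and $p(s)$ be continuously differentiable even observables with $\dot y+Kp=fA$. Then
\be
E[f]\le2\sum_{\pm}\Big(|y(\pm1)|^2+\frac{|p(\pm1)|_K^2}{\Gamma}\Big)
+2\int\Big[|p|_K^2+\Big(|y|_K+\frac{|\dot p|_K}{\Gamma}\Big)^2\Big].
\label{eq:up}
\ee
\end{lemma}

\emph{Proof.} Let $F=fA$ and $I=E[f]/2$. Suppose that $F=\dot Y+TY+DZ$ for some $Y$ and $Z$. Integrate by parts in $I=\int\langle F,h\rangle$, using the antisymmetry of $T$ and $\dot h+Th=F-Dh$. This gives
\begin{align*}
I&=\langle Y(1),h(1)\rangle+\int\langle Y+Z,Dh\rangle-\int\langle Y,F\rangle,\\
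\int\langle Y,F\rangle&=\tfrac12|Y(1)|^2-\tfrac12|Y(-1)|^2+\int\langle Y,DZ\rangle .
\end{align*}
From twice the first line, subtract $I=\frac12|h(1)|^2+\int|h|_D^2$. Completing the squares in $h(1)$ and $h$ yields
\be
I\le|Y(-1)|^2+|Y(1)|^2+\int\big(|Y|_D^2+|Z|_D^2\big).
\label{eq:thomson}
\ee
Now put $z=D_o^{-1}Bp$, $Y=(y,z)$ and $Z=(p,D_o^{-1}(By-\dot z))$. Then $\dot Y+TY+DZ=(\dot y+Kp,0)=F$. Moreover,
\[
|p|_{D_e}^2+|z|_{D_o}^2=|p|_K^2,\qquad |z|^2\le\Gamma^{-1}|p|_K^2,\qquad
|\dot z|_{D_o^{-1}}\le\Gamma^{-1}|\dot p|_K .
\]
The triangle inequality gives $|y|_{D_e}^2+|By-\dot z|_{D_o^{-1}}^2\le(|y|_K+\Gamma^{-1}|\dot p|_K)^2$. Inserting these relations in Eq.~\eqref{eq:thomson} proves the lemma. \hfill$\square$

\subsection{Overdamped systems}

The proof of Theorem~\ref{th:od} follows the least-favorable-mixture method of decision theory~\cite{wald}. The hardest system turns out to have two modes, one with rate $x_0$ and one infinitely fast.

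\emph{Step 1: a problem with two modes.} For $0<x<k$, take $b$ from Eq.~\eqref{eq:rho} and let
\[
f_{x,k}(s)=c\,(1+b\cosh ks),\qquad \frac1{2c}=1+b\,\frac{\sinh k}{k},\qquad a=\frac{2x}{k^2-x^2}.
\]
Direct integration gives, for $\xi\ne0,\pm k$,
\begin{align}
\int e^{-\xi|s-s'|}f_{x,k}(s')\,ds'&=c\Big[\frac2\xi+\frac{2\xi b\cosh ks}{\xi^2-k^2}-2P(\xi)e^{-\xi}\cosh\xi s\Big],
\label{eq:pot}\\
P(\xi)&=\frac1\xi+b\,\frac{\xi\cosh k+k\sinh k}{\xi^2-k^2}.\nonumber
\end{align}
The value of $b$ makes $P(x)=0$. Adding $af_{x,k}$ to Eq.~\eqref{eq:pot} at $\xi=x$ therefore gives the constant $c(2/x+a)$. This is the Euler--Lagrange equation of the strictly convex functional
\[
Q[f]=E_x[f]+a\int f^2
\]
under the constraint $\int f=1$. So $f_{x,k}$ is the unique minimizer of $Q$, and the minimum is $c(2/x+a)$. Functionals of this type are familiar from trade execution~\cite{graewe}.

Divide $Q$ by $1/(1+x)+a/2$, and set $\theta=(k^2-x^2)/(k^2+x)$. The result is
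\be
\min_f\big[\theta R_f(x)+(1-\theta)R_f(\infty)\big]=\frac{2ck^2(1+x)}{x(k^2+x)}=\rho(x,k).
\label{eq:two}
\ee
The last equality follows from the identities
\begin{align*}
\frac1{2c}&=\frac{(k-\tanh k)\,[x^2+(1+x)q]}{kx\,(x+k\tanh k)},\\
\frac{k^3(1+x)(x+k\tanh k)}{k-\tanh k}&=(k^2+x)[x^2+(1+x)q]+x(k^2-x^2).
\end{align*}

\emph{Step 2: the hardest pair of modes.} Since $q(3)<9/2$, one has $\rho(1,3)>1.08$. Since $q\ge\max\{3,k\}$, one has $\rho-1\le\min\{x/3,\,1/k,\,\theta\}$. The set where $\rho\ge1.08$ is thus compact, and $\rho$ attains its maximum $\kappa>1.08$ at an interior point $(x_0,k_0)$. The bound $\kappa<13/12$ is proved in the Appendix.

Let $\fs=f_{x_0,k_0}=d\gs/ds$ and $R=R_{\fs}$. The pair $(x,\theta)\in(0,\infty)\times(0,1)$ is a smooth change of coordinates for $(x,k)$. By Eq.~\eqref{eq:two}, the function $\theta R(x)+(1-\theta)R(\infty)$ lies above $\rho$ and touches it at the maximizer. Its gradient there equals that of $\rho$, which is zero. Hence
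\be
R(x_0)=R(\infty)=\kappa,\qquad R'(x_0)=0 .
\label{eq:touch}
\ee

\emph{Step 3: no other rate is worse.} I claim that
\be
R(\xi)\le\kappa\qquad\text{for all }\xi\ge0 .
\label{eq:global}
\ee
In this step $k$, $b$, $c$ and $P$ take their values at $(x_0,k_0)$. Multiply Eq.~\eqref{eq:pot} by $\fs$ and integrate, using $\int\fs\cosh\xi s\,ds=-c[e^{\xi}P(-\xi)+e^{-\xi}P(\xi)]$. This gives
\be
E_\xi[\fs]=\frac{2c}\xi+\frac{2\xi bc}{\xi^2-k^2}\int\fs\cosh ks\,ds+2c^2P(\xi)P(-\xi)+2c^2P(\xi)^2e^{-2\xi}.
\label{eq:Exi}
\ee
Since $2\int(\fs)^2=\kappa$ and $c\,\xi P(\xi)\to\fs(1)$, it follows that
\be
R(\xi)=\kappa+\frac{\kappa-2\fs(1)^2}{\xi}+O(\xi^{-2})\qquad(\xi\to+\infty).
\label{eq:tail}
\ee

The coefficient of $1/\xi$ is negative. To see this, use Favard's inequality~\cite{favard}: a nonnegative concave $\psi$ on $[0,1]$ satisfies $\int_0^1\psi^2\le\frac43(\int_0^1\psi)^2$. Take $\psi=2\fs(1)-2\fs$. Its mean is $d=2\fs(1)-1$ and its mean square is $d^2+\kappa-1$. Thus $d^2\ge3(\kappa-1)>0.24$, so $d>0.48$, and
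\[
4\fs(1)^2=1+2d+d^2\ge2\kappa+(2d+\kappa-2)>2\kappa .
\]

Now let $\Delta=\xi(\xi^2-k^2)$ and $N=\Delta P$. The polynomial $N$ is quadratic and vanishes at $x_0$. By Eqs.~\eqref{eq:Exi} and \eqref{eq:tail},
\[
\Delta^2\,(R-\kappa)=N_5(\xi)+2c^2(1+\xi)N(\xi)^2e^{-2\xi},
\]
where $N_5$ is a polynomial of degree at most five. The function $R$ is entire, and by Eq.~\eqref{eq:touch} so is $\chi=(R-\kappa)/(\xi-x_0)^2$. The left side and the last term are both divisible by $(\xi-x_0)^2$, hence so is $N_5$. Therefore
\[
\Delta^2\chi=N_3(\xi)+\tilde N_3(\xi)e^{-2\xi},
\]
with polynomials of degree at most three and $\tilde N_3\neq0$.

The fourth derivative of the right side has at most three real zeros. By Rolle's theorem, $\Delta^2\chi$ has at most seven, counted with multiplicity. The factor $\Delta^2$ accounts for six, so $\chi$ has at most one. But $\chi(0)=(1-\kappa)/x_0^2<0$, and $\chi<0$ for large $\xi$ by Eq.~\eqref{eq:tail}. A single simple zero in between is impossible. Thus $\chi<0$ on $[0,\infty)$, which proves Eq.~\eqref{eq:global}.

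\emph{Proof of (a).} Let $x_j$ be the eigenvalues of $K=G$, and let $A_j$ be the components of $A$ in an orthonormal eigenbasis. By Eq.~\eqref{eq:global} and Lemma~\ref{lem:low},
\be
E[\fs]=\sum_jA_j^2E_{x_j}[\fs]\le\kappa\sum_j\frac{A_j^2}{1+x_j}=\kappa E_{\rm lb}\le\kappa E[F].
\label{eq:modes}
\ee

\emph{Proof of (b).} Suppose that $R_f(\xi)\le\kappa$ for all $\xi>0$. By Eq.~\eqref{eq:mono}, $f$ is square integrable and $R_f(\infty)\le\kappa$. Then $f$ attains the minimum in Eq.~\eqref{eq:two} at $(x_0,k_0)$, so $f=\fs$. Any other $f$ thus has $R_f(\xi)>\kappa$ for some $\xi>0$, which is the claim for a single trap. This also proves that the maximizer of $\rho$ is unique, because $\fs$ determines $k_0$ and $b_0$, and $b$ is strictly decreasing in $x$.

To prescribe $\tau_R$, keep this $\xi$ and consider
\[
\Psi_n(s)=e^{-\xi|s|}+\alpha\,e^{-n|s|}+n^{-1}e^{-\xi_n|s|}.
\]
Any such sum is realized by independent overdamped traps moved by a common parameter. Fix $\alpha$ so that $1/[\xi(1+\alpha)]$ is below the prescribed relaxation time. For large $n$, one can then choose $\xi_n>0$ to match that time exactly. The added terms do not lower the work of $f$, and their contribution to any fixed smooth protocol vanishes as $n\to\infty$. The optimal work therefore tends to $1/(1+\xi)$, and the ratio exceeds $\kappa$ for large $n$. Multiplying $\Psi_n$ by a constant sets $\Psi_0(0)$.

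\emph{Proof of (c).} The upper bound follows from (a). For the lower bound, take two traps with
\[
\Psi_n(s)=e^{-x_0|s|}+\tfrac12an\,e^{-n|s|},
\]
where $a$ is evaluated at $(x_0,k_0)$. Moving each trap optimally on its own shows that the full-control work is at most $1/(1+x_0)+a/2$.

Let $f_n$ be single-parameter protocols within $1/n$ of the optimum. They are bounded in the Hilbert norm $E_{x_0}^{1/2}$, so a subsequence converges weakly to a protocol $f$. By the monotonicity in Eq.~\eqref{eq:mono} and weak lower semicontinuity, their limiting work is at least $E_{x_0}[f]+\frac12am\,E_m[f]$ for every $m$. Letting $m\to\infty$, it is at least $Q[f]\ge\kappa\,[1/(1+x_0)+a/2]$. \hfill$\square$

\subsection{Systems with inertia}

I now prove Theorem~\ref{th:ud}. For (a) and (c), I build $y$ and $p$ separately along each eigenvector of $K$. The eigenvalue is called $x$, and the common factor $A_j$ is omitted. Each eigenvector contributes $1/(1+x)$ to $E_{\rm lb}$.

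\emph{Proof of (a).} Here $f=1/2$. Put $m=1+1/\Gamma$ and choose
\[
y=\frac{3m\,s}{2(x^2+3x+3m)},\qquad p=\frac{3+x}{2(x^2+3x+3m)} .
\]
Then $\dot y+xp=1/2$ and $\dot p=0$. The right side of Eq.~\eqref{eq:up} is a sum over eigenvectors, each contributing
\[
4\Big(1+\frac x3\Big)\dot y^2+4mxp^2=\frac{m(3+x)}{x^2+3x+3m}.
\]
With $x=m\zeta$, the ratio of this to $1/(1+x)$ is
\be
\frac{m(1+x)(3+x)}{x^2+3x+3m}=m+\frac{\zeta+(m-1)(\zeta-3)}{\zeta^2+3\zeta+3+(m-1)\zeta^2}.
\label{eq:rampmode}
\ee
Let $c_1=2/\sqrt3-1=1/(3+2\sqrt3)$. For all $\zeta\ge0$,
\[
\zeta\le c_1(\zeta^2+3\zeta+3),\qquad \zeta-3\le\zeta^2/12\le c_1\zeta^2 .
\]
So Eq.~\eqref{eq:rampmode} is at most $m+c_1=2/\sqrt3+1/\Gamma$. Summing over eigenvectors and applying Lemma~\ref{lem:low} proves (a).

\emph{Proof of (b).} Consider moving traps with frequencies $\omega_j$ given by
\[
\omega_j^2=\nu_j^2+\Gamma^2/4,\qquad \nu_j=(j+\tfrac12)\pi,\qquad j=0,1,\dots
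\]
This choice is suggested by the interpolation proof of Bernstein's inequality~\cite{boas}. The normalized relaxation functions and their Fourier transforms are
\[
\Psi_j(s)=e^{-\Gamma|s|/2}\Big(\cos\nu_js+\frac{\Gamma}{2\nu_j}\sin\nu_j|s|\Big),\qquad
S_j(\omega)=\frac{2\Gamma\omega_j^2}{(\omega_j^2-\omega^2)^2+\Gamma^2\omega^2}.
\]
By Eq.~(13) of Ref.~\cite{gomez}, the optimal work for trap $j$ is $E^{(j)*}=\Gamma/(\Gamma+\omega_j^2)$. With $\eta^2=\Gamma+\Gamma^2/4$, the partial fraction expansion of $\tanh$ gives
\be
\sum_jE^{(j)*}=\frac{\Gamma\tanh\eta}{2\eta}.
\label{eq:sumopt}
\ee

Suppose that a protocol satisfies $E^{(j)}[f]\le R\,E^{(j)*}$ for all $j$, with $R$ finite. Then $\sum_jE^{(j)}[f]$ converges. Every $|\omega|$ lies within $\pi+\Gamma/2$ of some $\omega_j$, so $\sum_jS_j(\omega)$ is bounded below by a positive constant. Hence $f$ is square integrable.

The function $\varphi(u)=e^{-\Gamma|u|/2}\int f(s)f(s+u)\,ds$ is then even and continuous, and it vanishes for $|u|\ge2$. Fej\'er's theorem gives, in the Ces\`aro sense,
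\[
\sum_j\int_{-2}^2\varphi(u)\cos\nu_ju\,du=\varphi(0)-\varphi(2)=\int f^2 .
\]
Also, $\sum_j\nu_j^{-1}\sin\nu_j|u|$ converges boundedly to $1/2$ for $0<|u|<2$. Therefore
\be
\sum_jE^{(j)}[f]=\int f^2+\frac\Gamma4E_{\Gamma/2}[f]\ge\frac12+\frac{\Gamma}{2(2+\Gamma)}=\frac{1+\Gamma}{2+\Gamma}.
\ee
Comparison with Eq.~\eqref{eq:sumopt} yields
\be
R\ge\frac{2(1+\Gamma)}{\Gamma(2+\Gamma)}\,\eta\coth\eta .
\ee
Differentiating the partial fraction expansion of $\coth$ gives $\sinh^{-2}\eta\ge\eta^{-2}-1/3$. Thus $\eta^2\coth^2\eta\ge1+2\eta^2/3$, and
\begin{align*}
\Gamma^2(2+\Gamma)^2R^2&\ge4+\tfrac{32}3\Gamma+10\Gamma^2+4\Gamma^3+\tfrac23\Gamma^4\\
&\ge4+10\Gamma+\tfrac{37}4\Gamma^2+\tfrac{15}4\Gamma^3+\tfrac9{16}\Gamma^4=(2+\Gamma)^2\big(1+\tfrac34\Gamma\big)^2 .
\end{align*}
This is $R\ge3/4+1/\Gamma$.

\emph{Proof of (c).} Let $f=\fs$ and $\Gamma\ge1$, and let $M$ be a bound for $|f|$ and $|\dot f|$ on $[-1,1]$. By Minkowski's inequality, Eq.~\eqref{eq:up} implies $E[f]^{1/2}\le U_0^{1/2}+U_1^{1/2}$, where
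\[
U_0=2\sum_\pm|y(\pm1)|^2+2\int\big(|p|_K^2+|y|_K^2\big),\qquad
U_1=\frac2\Gamma\sum_\pm|p(\pm1)|_K^2+\frac2{\Gamma^2}\int|\dot p|_K^2 .
\]
Both are sums over eigenvectors.

For $x\le\sqrt\Gamma$, choose
\[
p(s)=\frac12\int e^{-x|s-s'|}f(s')\,ds',\qquad y(s)=\frac12\int{\rm sgn}(s-s')\,e^{-x|s-s'|}f(s')\,ds' .
\]
Then $\dot y+xp=f$, $\dot p=-xy$ and $y(\pm1)=\pm p(\pm1)$. An integration by parts shows that the contribution to $U_0$ is $2\int fp=E_x[f]$, which is at most $\kappa/(1+x)$. It follows that $2\int x\dot p^2=2x^2\int xy^2\le\Gamma\kappa/(1+x)$. Also $|p|\le2M/(1+x)$, so $xp^2\le4M^2/(1+x)$.

For $x>\sqrt\Gamma$, choose $y=0$ and $p=f/x$. The contribution to $U_0$ is $\kappa/x\le\kappa(1+\Gamma^{-1/2})/(1+x)$. Here $xp^2\le2M^2/(1+x)$ and $2\int x\dot p^2\le8M^2/(1+x)$.

Summing over eigenvectors gives
\[
U_0\le\kappa(1+\Gamma^{-1/2})E_{\rm lb},\qquad U_1\le\frac{24M^2+\kappa}{\Gamma}E_{\rm lb}.
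\]
Since $M$ is a numerical constant, Lemma~\ref{lem:low} completes the proof. \hfill$\square$

\section{Analysis}

I return to physical time and compare these results with the protocol $g_{-1}$ of Eq.~\eqref{eq:gm1}. The argument for its optimality in Ref.~\cite{source} takes the part of $g$ that is antisymmetric about the midpoint to be linear from the outset. It therefore does not cover all non-singular protocols, and its conclusion fails in general.

\begin{proposition}\label{prop}
Let $0<\tau_R<\infty$.

(a) Unless $\Psi_0(t)=\Psi_0(0)e^{-|t|/\tau_R}$, there is a switching time at which a smooth protocol dissipates less than $g_{-1}$.

(b) For every $\tau$ and $\tau_R$, the worst-case ratio of $g_{-1}$ is infinite among sums of two decaying exponentials with relaxation time $\tau_R$.
\end{proposition}

\emph{Proof.} (a) Suppose that no smooth protocol does better, for any $\tau$. By smoothing, $\dot g_{-1}$ then minimizes the work among finite measures of mass one. So $\int\Psi_0(t-t')\dot g_{-1}(t')\,dt'$ is constant on $[0,\tau]$. This integral is proportional to $\Phi(t)+\Phi(\tau-t)$, where
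\[
\Phi(t)=\tau_R\Psi_0(t)+\int_0^t\Psi_0 .
\]
Hence $\Phi(t)+\Phi(t')=\Phi(0)+\Phi(t+t')$ for all $t,t'\ge0$. As $\Phi$ is continuous and bounded, it is constant. This forces $\Psi_0$ to be exponential.

(b) For small $\epsilon>0$, take
\[
\Psi_0(t)=(1-\epsilon)e^{-|t|/(\epsilon\tau_R)}+\epsilon\,e^{-|t|/T_\epsilon},\qquad T_\epsilon=(1-\epsilon+\epsilon^2)\tau_R/\epsilon .
\]
Its relaxation time is $\tau_R$. In units of $\delta\lambda^2/2$, the two jumps of $g_{-1}$ alone cost at least $2\tau_R^2/(\tau+2\tau_R)^2$, and all other terms are nonnegative. The ramp costs at most $\epsilon(1+2\tau_R/\tau)$. Let $\epsilon\to0$. \hfill$\square$

The mechanism is simple. A weak slow mode can dominate $\tau_R$ and so call for large jumps. A strong fast mode then dissipates those jumps in full.

\subsection{Examples}

\subsubsection{Overdamped Brownian motion}

In a harmonic trap there is one exponential, and $g_{-1}$ is exactly optimal. Anharmonic potentials and interacting particles generally have many modes, and Theorem~\ref{th:od} covers all of them. The argument of Eq.~\eqref{eq:modes} also extends the factor $1.14$ of Ref.~\cite{schmiedl} for the ramp to every overdamped system. The protocol $\gs$ lowers the worst-case excess from about $14\%$ to about $8\%$.

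\subsubsection{Underdamped Brownian motion: moving and stiffening traps}

Both traps fall under Theorem~\ref{th:ud}. For the moving trap with frequency $\omega_0$, position and velocity span an invariant subspace. There $K$ has the single eigenvalue $x=\omega_0^2\tau/(2\gamma)$, and Eq.~\eqref{eq:rampmode} gives a finer bound for the ramp. This bound tends to one for both sudden and slow processes. The bounds of Theorem~\ref{th:ud} remain valid when the trap is replaced by any smooth confining potential, where no optimal protocol is known in closed form.

\subsubsection{Bessel, Gaussian and sinc relaxation functions}

For these three functions no protocol has a finite ratio, because the infimum of the work is zero at every $\tau$, already over smooth protocols. This is an instance of a known fact about analytic covariance kernels~\cite{dette}, and the proof is short.

In each case $\sigma$ has a density and all exponential moments. Suppose the infimum were positive. Then $\int\dot g\,dt$ would be a bounded linear functional of $\widehat{\dot g}\in L^2(\sigma)$. By the Riesz representation theorem, some $\phi\in L^2(\sigma)$ would satisfy $\int e^{i\omega t}\phi(\omega)\,\sigma(d\omega)=1$ for $0<t<\tau$. The left side is entire in $t$, so the identity would hold for all $t$. This contradicts the Riemann--Lebesgue lemma.

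Each fixed protocol has positive work, since $\widehat{\dot g}$ is a nonzero entire function. The errors of $25\%$ to $60\%$ reported for these examples in Ref.~\cite{source} compare two approximations. Relative to the true infimum, the error is infinite. In particular, some dynamical assumption such as Eq.~\eqref{eq:class} is needed for any guarantee.

\section{Conjecture on strong driving}

Reference~\cite{source} conjectures that the exact optimum of the overdamped stiffening trap gives the form of the best non-singular protocol for general systems at any driving strength. The weak-driving limit of that protocol is $g_{-1}$. By Proposition~\ref{prop}, the conjecture fails at leading order, whether near-optimal means best among non-singular protocols or within a fixed factor of the best.

For harmonic systems driven by forces or by displacing traps, Eq.~\eqref{eq:work} is exact. The single-parameter bounds of both theorems then hold at any driving strength. I make no claim about strong driving of anharmonic systems.

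\section{Final remarks}

For weakly driven overdamped systems, the protocol~\eqref{eq:gs} is within a factor $\kappa<13/12$ of the minimal irreversible work, and it is the unique best protocol in the worst case. Measuring the whole relaxation function, implementing singular protocols and controlling the entire potential can together save less than $1/13$ of its dissipation. Measuring only $\tau_R$ does not improve the guarantee at all.

With inertia, the price of not knowing the system is $2/(\gamma\tau)+O(1)$, uniformly in the potential and the dimension. The exact value of $\mathcal R(\gamma\tau)$ at intermediate damping remains open, and I do not claim that the rate in Theorem~\ref{th:ud}(c) is sharp. All statements concern the work at second order in the driving strength.

\appendix

\section{Proof that $\kappa<13/12$}

Put $\ell=k^2$. Lambert's continued fraction for $\coth$ gives
\[
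q=3+\cfrac{\ell}{5+\cfrac{\ell}{7+\cdots}}>\frac{105+10\ell}{35+\ell}.
\]
Insert this in Eq.~\eqref{eq:rho} and clear denominators. The inequality $\rho<13/12$ then follows if
\[
(x^2-2x+10)\ell^2+(13x^3+45x^2-305x+105)\ell+35x(13x^2+3x+3)>0 .
\]
The first coefficient is at least $9$. The second is convex for $x>0$, so it is at least its tangent at $x=1$, namely $34-176x$. For $x\le0.1$ all coefficients are positive. For $x>0.1$ it suffices that
\[
1260x(13x^2+3x+3)-(176x-34)^2=4\,(4095x^3-6799x^2+3937x-289)>0 .
\]
The cubic is increasing, because $6799^2<3\cdot4095\cdot3937$, and it is positive at $x=0.1$. \hfill$\square$

\end{document}
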